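\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=65pt]{geometry}
\usepackage{hyperref}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf A short proof of the melonic large $N$ limit\\ of irreducible random tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\bigskip
\begin{abstract}
\noindent Carrozza and Harribey proved that a random tensor in a rank-$5$ irreducible representation of $\mathrm{O}(N)$, with $5$-simplex interaction, has a $1/N$ expansion dominated by melonic graphs. We give a short proof of this theorem. Instead of counting the faces of stranded graphs, we bound the Euclidean norms of subgraph amplitudes, one vertex at a time, by the Cauchy--Schwarz inequality. The argument does not depend on the rank, so it establishes the same result in every rank $r\geq 3$.
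\end{abstract}
\hrule\bigskip

\tableofcontents

\section{Introduction}

The large $N$ limit of many tensor models is governed by \emph{melonic} graphs, a family simple enough to be summed exactly \cite{BGRR,CT}. This was first understood for models in which each index transforms under its own symmetry group. Klebanov and Tarnopolsky conjectured that a single $\mathrm{O}(N)$ is enough for a symmetric rank-$3$ tensor, provided that it is traceless \cite{KT}. Gurau treated a model of two symmetric tensors of any rank, whose Feynman graphs are bipartite \cite{Gurau}. The conjecture itself was proved by Benedetti, Carrozza, Gurau and Kolanowski \cite{BCGK}, together with its antisymmetric analogue. It was extended to mixed symmetry by Carrozza \cite{Carrozza}, and to the seven irreducible representations of rank $5$ by Carrozza and Harribey \cite{CH}.

The proof in \cite{CH} is, to our knowledge, the only one available in rank $5$. It expands each amplitude into stranded graphs and counts their faces. Some stranded graphs grow too fast with $N$, so melons and double-tadpoles are first resummed. The remaining graphs are handled by an induction which must never recreate these subgraphs. This takes several families of deletion moves and thirteen exceptional two-point subgraphs, and a further argument is needed to identify the leading order. Both \cite{CH} and the review \cite{Review} ask for a different method, and leave the case of general rank open.

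We give such a method here. Its tools have precedents. The use of Schur's lemma on two-point subgraphs comes from \cite{BCGK,Carrozza,CH}. Cauchy--Schwarz inequalities appear in \cite[Sec.~7]{CH}, once the expansion is known to exist, and are standard in constructive tensor field theory \cite{Rivasseau}. Bonzom obtained the expansion and its leading order from a single induction in the $\mathrm{O}(N)^3$ model, by counting faces \cite{Bonzom}. Outside tensor models, Mingo and Speicher bounded sums over graphs of matrices by norms, using the leaves of the tree of two-edge-connected components \cite{MS}, and norms indexed by partitions of the legs of a tensor are familiar from Lata{\l}a's work \cite{Latala}. What we add is the observation that one norm estimate for the simplex vertex closes an induction over all two-particle irreducible graphs.

\subsection{Outline of the results}

Theorems~\ref{thm:expansion} and \ref{thm:LO} below are, for $r=5$, the two main theorems of \cite{CH} (see Remark~\ref{rem:normalization} for a point of normalization). We work in rank $r\geq3$ because no step becomes longer. No result of \cite{CH} or its predecessors is used.

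\paragraph{Deleting a vertex.} The amplitude of a subgraph is a tensor. Lemma~\ref{lem:vertex} bounds its norm in terms of the pieces left after deleting one vertex. The bound depends only on how the legs of that vertex are shared between the pieces.

\paragraph{Two-particle irreducible graphs.} In such a graph, a suitable vertex can always be found, and every connected proper subgraph has norm at most $N^{r/2}$. One more deletion shows that the whole graph has amplitude at most $N^{r-(r-1)/4}$, unless it is the two-vertex melon.

\paragraph{Leading order.} By Schur's lemma, all other amplitudes vanish or factorize into two-particle irreducible ones. This gives the expansion and melonic dominance together.

\paragraph{Plan of the paper.} Section~\ref{sec:model} states the theorems and section~\ref{sec:expansion} sets up the Feynman expansion. Section~\ref{sec:bounds} contains the estimates, and section~\ref{sec:LO} concludes the proof. Appendix~\ref{app:projector} verifies two standard properties of the propagator.

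\section{The models and the main results}\label{sec:model}

Fix $r\geq3$ and put $q=r+1$. All tensors are real, with indices in $\{1,\dots,N\}$. We write $\langle\cdot,\cdot\rangle$ for the canonical scalar product, so that $\|Y\|^2$ is the sum of the squares of the entries of $Y$. Throughout, $N$ is large enough in terms of $r$.

Choose a Young tableau with $r$ boxes, and let $H\subset(\mathbb{R}^N)^{\otimes r}$ be the space of traceless tensors in the image of its Young symmetrizer. Let $\pmb P$ be the orthogonal projector on $H$, and
\begin{equation}
D=\dim H=\Tr\pmb P=\|\pmb P\|^2\leq N^r .
\end{equation}
We write $\pmb P=\pmb S$ for symmetric traceless tensors and $\pmb P=\pmb A$ for antisymmetric ones. We need three classical facts.
\begin{itemize}
\item[(P1)] The representation $H$ of $\mathrm{O}(N)$ is non-trivial and irreducible, also after complexification \cite[Ch.~V]{Weyl}. Hence $H$ has no non-zero invariant vector and, by Schur's lemma, every invariant element of $H\otimes H$ is a multiple of $\pmb P$.
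\item[(P2)] $\pmb P$ is a linear combination of the pairings of its $2r$ indices by Kronecker deltas, with coefficients that are rational functions of $N$.
\item[(P3)] $D/N^r$ has a limit $d_{\pmb P}>0$, and $d_{\pmb S}=d_{\pmb A}=1/r!$. If $\pmb E$ is the orthogonal projector on the whole image of the Young symmetrizer, then $\pmb E-\pmb P$ is an orthogonal projector of rank $\cO(N^{r-2})$.
\end{itemize}
The last two are checked in Appendix~\ref{app:projector}.

A \emph{simplex kernel} $\delta$ is a tensor with $q$ \emph{legs} of $r$ indices each, which is a product of $\binom q2$ Kronecker deltas, one for each pair of legs, every index being used once. We call these deltas \emph{strands}. An example is given by
\begin{equation}\label{eq:kernel}
\langle\delta,T_1\otimes\dots\otimes T_q\rangle=\sum_{a_{ij}=a_{ji}\ (i\neq j)}\ \prod_{i=1}^q (T_i)_{a_{i1}\dots a_{i,i-1}a_{i,i+1}\dots a_{iq}}\,,
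\end{equation}
and all the others are obtained by permuting indices within legs. Fix any simplex kernel, and define the formal power series
\begin{equation}\label{eq:model}
F_{\pmb P}(\lambda)=\frac{q}{N^r}\,\lambda\partial_\lambda\ln\left[e^{\frac12\partial_T\pmb P\partial_T}\exp\left(\frac{\lambda\,\langle\delta,T^{\otimes q}\rangle}{q\,N^{r(r-1)/4}}\right)\right]_{T=0},
\qquad
K_{\pmb P}(\lambda)=1+\frac{N^r}{D}F_{\pmb P}(\lambda)\,.
\end{equation}
For $r=5$ the coupling is $\lambda/(6N^5)$, and $F_{\pmb P}$ is the series studied in \cite{CH}. Gaussian integration by parts identifies $K_{\pmb P}\pmb P$ with the full two-point function.

\subsection{Main theorems}

\begin{theorem}\label{thm:expansion}
Let $\Omega=\mathbb{N}$ if $4$ divides $r(r-1)$, as it does for $r=5$, and $\Omega=\frac12\mathbb{N}$ otherwise. Order by order in $\lambda$,
\begin{equation}
F_{\pmb P}(\lambda)=\sum_{\omega\in\Omega}N^{-\omega}F^{(\omega)}_{\pmb P}(\lambda)\,,\qquad
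K_{\pmb P}(\lambda)=\sum_{\omega\in\Omega}N^{-\omega}K^{(\omega)}_{\pmb P}(\lambda)\,.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:LO}
The leading terms $K^{(0)}_{\pmb P}$ and $F^{(0)}_{\pmb P}=d_{\pmb P}\,(K^{(0)}_{\pmb P}-1)$ are sums over melonic graphs. There is a constant $m_{\pmb P}\geq0$ such that, for small $\lambda$, $K^{(0)}_{\pmb P}(\lambda)$ is the unique continuous solution of
\begin{equation}\label{eq:melonic}
1-X+m_{\pmb P}\lambda^2X^{r+1}=0
\end{equation}
equal to $1$ at $\lambda=0$. Moreover $m_{\pmb S}=(1/r!)^{r-1}$, and $m_{\pmb A}=m_{\pmb S}$ when $r$ is odd.
\end{theorem}

Both theorems are proved in section~\ref{sec:LO}, as consequences of Proposition~\ref{prop:main}.

\begin{remark}\label{rem:normalization}
In \cite{CH}, equation \eqref{eq:melonic} and the initial value $1$ are attributed to $F^{(0)}_{\pmb P}$ itself. Since the definition gives $F_{\pmb P}(0)=0$, that statement has to be read with the graph without vertices included and normalized to $1$. This is the series $K_{\pmb P}$.
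\end{remark}

\section{Perturbative expansion}\label{sec:expansion}

\subsection{Feynman maps}

Only tensors in $H$ propagate, so the interaction can be written $\frac{\lambda}{q}\langle\cV,T^{\otimes q}\rangle$ with
\begin{equation}\label{eq:vertex}
\cV=N^{-r(r-1)/4}\,\frac1{q!}\sum_{\tau\in\mathcal{S}_q}\pmb P^{\otimes q}(\tau\delta)\ \in H^{\otimes q}.
\end{equation}
Here $\tau$ permutes the legs, and each $\tau\delta$ is again a simplex kernel. The tensor $\cV$ is $\mathrm{O}(N)$-invariant and symmetric in its legs. From $\|\delta\|^2=N^{r(r+1)/2}$ we get $\|\cV\|^2\leq N^r$.

A \emph{Feynman map} $\cG$ is a connected $q$-regular graph, with self-loops and multiple edges allowed, together with a cyclic order of the legs at each vertex and one marked leg, the root. Let $n(\cG)$ be its number of vertices. Its amplitude $\cA(\cG)$ is obtained by placing $\cV$ at each vertex and contracting indices along the edges. No propagator is needed on the edges, because $\pmb P^2=\pmb P$. Wick's theorem gives
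\begin{equation}\label{eq:feynman}
F_{\pmb P}(\lambda)=N^{-r}\sum_{n(\cG)\geq1}\lambda^{n(\cG)}\cA(\cG)\,.
\end{equation}
There are no symmetry factors: a rooted map with $n$ vertices arises from $(n-1)!\,q^{n-1}$ pairings, which cancels the prefactor $qn/(n!\,q^n)$. We also admit the \emph{ring map}, which has one edge, no vertex, and amplitude $D$. Then
\begin{equation}\label{eq:K}
K_{\pmb P}(\lambda)=\sum_{\cG}\lambda^{n(\cG)}f_\cG\,,\qquad f_\cG=\cA(\cG)/D\,.
\end{equation}

For a set $U$ of vertices of $\cG$, let $\cA(U)$ be the tensor obtained by placing $\cV$ at the vertices of $U$ and contracting along all edges with both ends in $U$. If $\ell$ edges leave $U$, it is an invariant element of $H^{\otimes\ell}$. We call $U$ \emph{connected} if the subgraph it induces is connected, and \emph{proper} if both $U$ and its complement are non-empty.

\begin{definition}
A map with at least one vertex is \emph{two-particle irreducible} (2PI) if at least three edges leave every proper set of vertices.
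\end{definition}

\subsection{Two-point maps and melons}

Cutting the edge that carries the root turns a Feynman map into a \emph{two-point map}, whose incoming leg is the root. We identify these two objects. The ring map becomes the bare propagator.

\begin{definition}
A \emph{melon} is a two-point map made of two vertices joined by $r$ edges, or equivalently a Feynman map made of two vertices joined by $q$ edges. A two-point map is \emph{melonic} if it is obtained from the bare propagator by repeatedly inserting melons in edges, external legs included.
\end{definition}

A melon has amplitude $\|\cV\|^2$. By definition, inserting a melonic map in an edge or external leg of a melonic map gives a melonic map.

\section{Bounds on two-particle irreducible maps}\label{sec:bounds}

\subsection{Vertex deletions}

We use two elementary rules.
\begin{itemize}
\item[(a)] Contracting any number of indices of a tensor $Y$ with indices of another tensor $Y'$ gives a tensor of norm at most $\|Y\|\,\|Y'\|$.
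\item[(b)] Contracting two indices of the same tensor multiplies its norm by at most $\sqrt N$. So does multiplying it by a Kronecker delta with two new free indices.
\end{itemize}
They follow from the Cauchy--Schwarz inequality, applied for each value of the free indices, and from $\sum_{a,b}\delta_{ab}^2=N$.

Let $U$ be a set of vertices and $v\in U$. Partition $U\setminus\{v\}$ into sets $U_1,\dots,U_j$ (with $j\geq0$), each adjacent to $v$. This divides the legs of $v$ into non-empty \emph{bundles}:
\begin{itemize}
\item for each $i$, the legs leading to $U_i$;
\item for each self-loop at $v$, its two legs;
\item the legs leaving $U$, if there are any; they form the \emph{outer} bundle.
\end{itemize}
If the bundles have sizes $k_1,\dots,k_g$, we define the \emph{gain}
\begin{equation}\label{eq:gain}
\gamma=\frac14\Big[\,r-1+\sum_{i=1}^g(k_i-2)(r-k_i)\Big].
\end{equation}

\begin{lemma}\label{lem:vertex}
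Suppose that $\|\cA(U_i)\|\leq N^{r/2}$ for all $i$. Then $\|\cA(U)\|\leq N^{r/2-\gamma}$ if there is an outer bundle, and $\|\cA(U)\|\leq N^{r-\gamma}$ if there is none.
\end{lemma}

\begin{proof}
By the triangle inequality, we may replace the average \eqref{eq:vertex} at $v$ by one of its terms. Consider the projectors on the legs of $v$. Those leading to $U_i$ are absorbed by $\cA(U_i)$. The two on a self-loop combine into one $\pmb P$. Those on the outer bundle cannot increase the norm, and we drop them.

Apart from the factor $N^{-r(r-1)/4}$, we are left with a simplex kernel and tensors $Y_1,\dots,Y_p$, one attached to each bundle other than the outer one. Each of them is some $\cA(U_i)$ or a copy of $\pmb P$, so it has norm at most $N^{r/2}$.

There are $\sum_i\binom{k_i}2$ strands with both ends in the same bundle. Each of them performs one of the operations in (b). Every other strand either contracts indices of two different $Y$'s, or renames an index of some $Y$ as a free index. Edges between different $U_i$ also contract indices of different $Y$'s. We therefore apply (b) first, and then join the $Y$'s one at a time using (a). This gives
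\begin{equation}
\|\cA(U)\|\leq N^{\alpha},\qquad \alpha=-\frac{r(r-1)}4+\frac{rp}2+\frac14\sum_{i=1}^gk_i(k_i-1)\,.
\end{equation}
Now $k(k-1)=(r+1)k-2r-(k-2)(r-k)$ and $\sum_ik_i=r+1$, whence $\alpha=r-\gamma-\frac r2(g-p)$. Finally, $g-p$ is $1$ if there is an outer bundle and $0$ otherwise.
\end{proof}

The quantity $(k-2)(r-k)$ is non-negative for $2\leq k\leq r$, and equals $-(r-1)$ for $k=1$ and $k=r+1$. Calling a bundle of size one a \emph{singleton}, we conclude:
\begin{align}
&\gamma\geq0 &&\text{if there is at most one singleton,}\label{eq:gain0}\\
&\gamma\geq(r-1)/4 &&\text{if there are at least two bundles and no singleton.}\label{eq:gain1}
\end{align}
It remains to find deletions that satisfy these conditions.

\subsection{Connected subgraphs}

\begin{proposition}\label{prop:open}
If $U$ is a connected proper set of vertices of a 2PI map, then $\|\cA(U)\|\leq N^{r/2}$.
\end{proposition}

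\begin{proof}
We use induction on $|U|$, and take for the $U_i$ the connected components of $U\setminus\{v\}$ (there are none if $|U|=1$). By Lemma~\ref{lem:vertex} and \eqref{eq:gain0}, it suffices to find $v\in U$ with an outer bundle and at most one singleton. Note that a singleton other than the outer bundle is a \emph{bridge} of $U$, that is, an edge whose removal disconnects $U$.

Among the non-empty sets $L\subseteq U$ joined to $U\setminus L$ by at most one edge, choose a minimal one; such sets exist, since $U$ is one. Call this edge $b$, if it is present. No bridge of $U$ has both ends in $L$. Indeed, it would split $L$ into two parts with no other edge between them, and a part not touching $b$ would contradict minimality. So $b$ is the only bridge of $U$ that can touch $L$.

At least three edges leave $L$, so at least two of them leave $U$. If one of the latter starts at a vertex of $L$ not touching $b$, take this vertex as $v$: only its outer bundle can be a singleton. Otherwise they all start at the end of $b$ in $L$, which we take as $v$: its outer bundle has size at least two, and only $b$ can give a singleton.
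\end{proof}

\subsection{Vacuum maps}

\begin{proposition}\label{prop:closed}
If $\cG$ is a 2PI map other than a melon, then $|\cA(\cG)|\leq N^{r-(r-1)/4}$.
\end{proposition}

\begin{proof}
Let $U$ be the set of all vertices, and fix any $v\in U$. By Lemma~\ref{lem:vertex}, Proposition~\ref{prop:open} and \eqref{eq:gain1}, it suffices to partition $U\setminus\{v\}$ into connected sets adjacent to $v$, so that there are at least two bundles and no singleton.

If $v$ has a self-loop or $U\setminus\{v\}$ is disconnected, the components of $U\setminus\{v\}$ will do, since each is joined to $v$ by at least three edges.

Otherwise, let the \emph{weight} of a subset of $U\setminus\{v\}$ be the number of edges joining it to $v$. The total weight is $q\geq4$, and we look for a partition into two connected sets of weight at least two. Take a spanning tree of $U\setminus\{v\}$. If deleting one of its edges gives such a partition, we are done. If not, orient each tree edge away from its side of weight at most one, and let $w$ be a vertex with no outgoing tree edge. Removing $w$ from the tree leaves branches $B_1,\dots,B_s$, each of weight at most one. If $\mu$ edges join $v$ to $w$, counting the legs of $v$ and then those of $w$ gives
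\begin{equation}
q=\mu+\sum_{i=1}^s\mathrm{weight}(B_i)\leq\mu+s\leq q\,.
\end{equation}
Both inequalities are thus equalities: in $\cG$, each branch has exactly one edge to $v$ and exactly one to $w$. Since $\cG$ is not a melon, $s\geq1$. Since $\cG$ is 2PI, a third edge leaves $B_1$, and it must end in another branch, say $B_2$. Then $B_1\cup B_2$ is connected and has weight $2$. Its complement in $U\setminus\{v\}$ is connected through $w$ and has weight $q-2\geq2$.
\end{proof}

\section{Large $N$ expansion and melonic dominance}\label{sec:LO}

\subsection{Main proposition}

Irreducibility of the representation enters only now.

\begin{proposition}\label{prop:main}
For every Feynman map, $f_\cG=\cO(1)$. If $\cG$ is not melonic, then $f_\cG=\cO(N^{-(r-1)/4})$.
\end{proposition}

\begin{proof}
We use induction on $n(\cG)$. The ring map has $f_\cG=1$. For 2PI maps, the claim follows from $D\sim d_{\pmb P}N^r$, together with $\|\cV\|^2\leq N^r$ for melons and Proposition~\ref{prop:closed} for the others. If exactly one edge leaves some set $U$, then $\cA(U)$ is an invariant vector of $H$, and $f_\cG=0$ by (P1).

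In the remaining case there is no such set, but exactly two edges leave some proper set $U$. Both $U$ and its complement are connected, since at least two edges leave each of their components. Exchanging them if necessary, we assume that the root vertex is not in $U$. Then $U$ spans a two-point map $\cG_2$, and $\cG$ is obtained by inserting $\cG_2$ in an edge or external leg of a two-point map $\cG_1$. By (P1), $\cA(U)$ is a multiple of $\pmb P$, and taking the trace shows that $\cA(U)=f_{\cG_2}\pmb P$. Hence
\begin{equation}\label{eq:factor}
f_\cG=f_{\cG_1}f_{\cG_2}\,.
\end{equation}
Both $\cG_1$ and $\cG_2$ have fewer vertices than $\cG$, and if both are melonic then so is $\cG$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Expand every projector according to (P2). The resulting terms are the stranded graphs of \cite{CH}. A closed contraction of Kronecker deltas is a power of $N$, so $D$ is a rational function of $N$, and $f_\cG$ is $N^{-n(\cG)r(r-1)/4}$ times a rational function. Since $f_\cG$ is bounded, its expansion at $N=\infty$ contains only powers $N^{-\omega}$ with $\omega\in\Omega$. Finitely many maps contribute to each order of \eqref{eq:K}, which proves the claim for $K_{\pmb P}$. It follows for $F_{\pmb P}=(D/N^r)(K_{\pmb P}-1)$, because $D/N^r$ is rational and bounded.
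\end{proof}

\subsection{Leading order}

\begin{proof}[Proof of Theorem~\ref{thm:LO}]
By Proposition~\ref{prop:main}, only melonic maps (and hence only their stranded configurations) contribute to $K^{(0)}_{\pmb P}$ and to $F^{(0)}_{\pmb P}=d_{\pmb P}(K^{(0)}_{\pmb P}-1)$. Each melon insertion multiplies $f_\cG$ by $\|\cV\|^2/D$, as in \eqref{eq:factor}.

We recall the standard enumeration \cite{BGRR}. By induction on the number of insertions, a melonic map with at least one vertex consists of a melon at the incoming leg, with melonic maps inserted in its $r$ internal edges and its outgoing leg. This decomposition is unique, since the second vertex of that melon is the only one joined to the root vertex by $r$ edge-disjoint paths. There are $r!$ melons, one for each matching of the internal legs. Therefore
\begin{equation}\label{eq:m}
K^{(0)}_{\pmb P}=1+m_{\pmb P}\lambda^2\big(K^{(0)}_{\pmb P}\big)^{r+1},\qquad
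m_{\pmb P}=r!\lim_{N\to\infty}\frac{\|\cV\|^2}{D}\geq0\,.
\end{equation}
By the analytic implicit function theorem at $(\lambda,X)=(0,1)$, this series converges for small $\lambda$ to the unique continuous solution of \eqref{eq:melonic} with $X(0)=1$.

Let now $\pmb P\in\{\pmb S,\pmb A\}$. Permuting indices within legs changes $\pmb P^{\otimes q}\delta$ at most by a sign, so we may use the kernel \eqref{eq:kernel}. Exchanging its legs $i$ and $i+1$ amounts to transposing two indices in each of the other $r-1$ legs. This leaves $\pmb S^{\otimes q}\delta$ unchanged and multiplies $\pmb A^{\otimes q}\delta$ by $(-1)^{r-1}$. Thus $\cV=0$ for $\pmb A$ in even rank, and in the other cases $\cV=N^{-r(r-1)/4}\pmb P^{\otimes q}\delta$.

To leading order, $\pmb P$ can be replaced by $\pmb E$. Indeed, contracting two copies of $\delta$ along all legs but one gives $N^{-r}\|\delta\|^2$ times the identity. Applying $\pmb E-\pmb P$ to one leg of $\delta$ thus gives a tensor of squared norm $N^{-r}\|\delta\|^2\Tr(\pmb E-\pmb P)$. By (P3), changing one leg at a time,
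\begin{equation}
\|\pmb E^{\otimes q}\delta-\pmb P^{\otimes q}\delta\|=\cO(1/N)\,\|\delta\|\,.
\end{equation}
Here $\pmb E=\frac1{r!}\sum_\sigma\epsilon(\sigma)\sigma$, with $\epsilon=1$ or $\epsilon=\mathrm{sgn}$. The indices of a leg are paired with $r$ different legs, so any non-trivial choice of $\sigma_1,\dots,\sigma_q$ turns $\delta$ into a different pairing, whose scalar product with $\delta$ is at most $\|\delta\|^2/N$. Hence
\begin{equation}
\|\pmb E^{\otimes q}\delta\|^2=\langle\delta,\pmb E^{\otimes q}\delta\rangle=\big((r!)^{-q}+\cO(1/N)\big)\|\delta\|^2 .
\end{equation}
So $\|\cV\|^2\sim(r!)^{-q}N^r$ and $D\sim N^r/r!$, and \eqref{eq:m} gives $m_{\pmb P}=(1/r!)^{r-1}$. For $r=5$ this is $(1/5!)^4$.
\end{proof}

\section{Further comments and outlook}

Section~\ref{sec:bounds} uses no property of $\pmb P$ except that it is an orthogonal projector. For reducible tensors, any growth faster than $N^r$ must therefore come from cuts with one or two edges, as it does for the chains of double-tadpoles in \cite{CH}. Property (P1) deals with exactly these cuts. Moreover, the induction of Proposition~\ref{prop:open} runs over subsets of one fixed graph and never reconnects edges. It cannot create melons or tadpoles, which is why no exceptional cases arise.

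The symmetrization in \eqref{eq:vertex} is only a convenience. Lemma~\ref{lem:vertex} treats one kernel at a time, so the bounds of Proposition~\ref{prop:main} hold when each vertex carries its own projected simplex kernel. In particular they apply map by map to the unsymmetrized amplitudes of \cite{CH}, and to any fixed linear combination of simplex interactions.

As in \cite{CH}, the expansions are statements about perturbation series. We have not determined for which kernels and mixed tableaux $m_{\pmb P}$ is non-zero. Formula \eqref{eq:m} reduces this question to the asymptotics of the single norm $\|\cV\|$.

\appendix

\section{Properties of the projectors}\label{app:projector}

We verify (P2) and (P3); explicit formulas for the traceless projector can be found in \cite{BGH}. Every element $C$ of a finite-dimensional unital algebra satisfies an equation $C^jh(C)=0$, where $h$ is a polynomial with $h(0)=1$. If $C$ acts as a symmetric operator, then $h(C)$ acts as the orthogonal projector on its kernel.

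First take $C=yy^*$ in $\mathbb{Q}[\mathcal{S}_r]$, where $y$ is the Young symmetrizer. This gives $\pmb E=1-h(C)=\sum_\sigma c_\sigma\sigma$, with coefficients independent of $N$.

Next take $C=\sum_{i<j}\mathrm{tr}_{ij}^*\mathrm{tr}_{ij}$, where $\mathrm{tr}_{ij}$ contracts indices $i$ and $j$. It belongs to the Brauer algebra, spanned over $\mathbb{Q}(N)$ by the pairings of $2r$ indices, and its kernel is the space of traceless tensors. For $N$ larger than the poles of the coefficients of $h$, the traceless projector $\Pi=h(C)$ is therefore of the form (P2). It commutes with index permutations, so $\pmb P=\pmb E\Pi$, which proves (P2).

Finally, $\pmb E-\pmb P=\pmb E(1-\Pi)$ is an orthogonal projector. Its rank is at most $\binom r2N^{r-2}$, the number of trace conditions. Consequently $D=\|\pmb E\|^2+\cO(N^{r-2})=N^r\sum_\sigma c_\sigma^2+\cO(N^{r-1})$. Thus $d_{\pmb P}=\sum_\sigma c_\sigma^2>0$, and this equals $1/r!$ when $c_\sigma=\pm1/r!$.

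\end{document}
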